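\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
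\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Principal bundles and Cartan connections for curves of flags]{On existence of canonical principal bundles and Cartan connections for curves of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doubrov and Zelenko constructed a canonical bundle of moving frames for curves of flags with constant symbol with respect to a linear group $G$, and showed that it is principal if the normalization condition is invariant. We replace this sufficient condition by exact criteria. For arbitrary $G$, a canonical Cartan connection exists if and only if two systems of linear equations attached to the symbol are solvable. This can happen when no invariant normalization condition exists. For reductive $G$ we prove the converse of the Doubrov--Zelenko theorem, both for principal bundles and for Cartan connections. For the general linear group all symbols of either kind are listed.
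\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over $\K=\mathbb R$ or $\C$, let $G$ be a Lie subgroup of $GL(V)$, and consider unparametrized curves in a $G$-orbit of flags in $V$, up to the action of $G$. Under the compatibility assumptions of Doubrov and Zelenko \cite{DZ}, the first invariant of such a curve is its \emph{symbol}, represented by a line $\fm$ of degree $-1$ in the graded Lie algebra $\g$ of $G$. The most symmetric curve with symbol $\fm$ is called \emph{flat}. Let $\fu$ be its algebra of symmetries and $U_+$ the group of its symmetries fixing a point.

The main theorem of \cite{DZ} attaches to every curve with constant symbol $\fm$ a bundle of moving frames of dimension $\dim\fu$. The construction depends on a \emph{normalization condition}, which is a complement to a certain subspace of $\g$. If this complement is $U_+$-invariant, the result is a principal $U_+$-bundle; in general it is only quasi-principal. Our question is: \emph{for which symbols can a principal $U_+$-bundle of frames, or such a bundle with a Cartan connection, be attached canonically to all curves, by any local construction whatever?}

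The earlier results in this direction give sufficient conditions. The model case is Wilczynski's theory of projective curves, put in terms of Cartan connections by Se-ashi \cite{Se}. For semisimple $G$ it is shown in \cite{DZ2} that an invariant normalization condition yields a Cartan connection, that it exists if $\fu$ is reductive, and that it does not exist for nondegenerate curves in the Grassmannian $\mathrm{Gr}_2(\mathbb R^5)$. The absence of a natural Cartan connection for these curves is inferred there, but the computation excludes only the constructions based on a normalization condition. Doubrov, Machida and Morimoto \cite{DMM} construct Cartan connections for submanifolds of any dimension and general $G$ under two hypotheses: $\fu$ has an invariant complement in $\g$, and there is an invariant normalization condition with values in $\g/\fu$. The intrinsic theory is in a similar state. Invariant normalization conditions produce Cartan connections \cite{Mo,Cap}, and negative results such as those of \cite{DDZ} show that this method does not apply to certain symbols. We do not know of an earlier converse statement.

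Let us describe the results and the plan of the paper. In section \ref{mainsec} we say what a canonical construction is and state two theorems. Theorem \ref{general} concerns an arbitrary group $G$. It gives a necessary and sufficient condition for the existence of a canonical Cartan connection, in which the normalization condition need only be invariant under the symmetries acting \emph{affinely} on the parameter of the flat curve. The proof is in section \ref{generalsec}. Necessity comes from linearizing a given construction at the flat curve. For sufficiency we normalize the structure function by an invariant \emph{differential} equation instead of an algebraic one. In section \ref{examplesec} we exhibit a symbol that has a canonical Cartan connection and no invariant normalization condition. So the theorem produces principal bundles in cases not covered by \cite{DZ,DZ2,DMM}, and the absence of an invariant normalization condition is not in itself an obstruction.

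Theorem \ref{reductive}, proved in section \ref{reductivesec}, shows that for reductive $G$ there are no such examples. A canonical principal bundle exists if and only if there is an invariant normalization condition with values in $\g/\fu$. A canonical Cartan connection exists if and only if there is one with values in $\g$, and this is decided by the dimension of one explicit subalgebra. In section \ref{glsec} we apply these criteria to all symbols for $G=GL(V)$.

One case is left open. If $G$ is not reductive, $\fu$ induces all projective transformations of the flat curve, and there is no canonical Cartan connection, then we have a necessary condition for a canonical principal bundle, but we do not know whether it is sufficient.

\section{Canonical bundles of moving frames and the main results}
\label{mainsec}

All considerations are local along curves, and for $\K=\C$ smooth means holomorphic. For a graded space $Y=\bigoplus Y_i$ we put $Y^k=\bigoplus_{i\ge k}Y_i$.

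\subsection{The symbol and the flat curve}
We use the homogeneous space form of the setting of \cite[\S\S2--4]{DZ}. Thus $V$ is graded, $\g$ is a graded subalgebra of $\gl(V)$, and the curves lie in the orbit $G/G_+$ of the flag $o=\{V^i\}$. We assume that $G_+=G_0\exp\g^1$, where $G_0$ is the subgroup preserving the grading. The left Maurer--Cartan form of $G$ is denoted by $\omega$.

Fix $0\neq x\in\g_{-1}$, and put $\fm=\K x$ and $\gamma_0(t)=e^{tx}o$. The algebraic prolongation $\fu=\bigoplus_{k\ge-1}\fu_k$ is defined by
\[
\fu_{-1}=\fm,\qquad \fu_k=\{v\in\g_k:[x,v]\in\fu_{k-1}\},\quad k\ge0 .
\]
Let $U_0$ consist of all $a\in G_0$ with $(\Ad a)x=\chi(a)x$ for some scalar $\chi(a)$, and let $U_+=U_0\exp\fu^1$. The group $U$ generated by $U_+$ and $\exp\fm$ has Lie algebra $\fu$, and the flat curve $\gamma_0$ is an open part of $U/U_+$.

A curve $\gamma$ has \emph{symbol $\fm$} if for each of its points some $g\in G$ carries $o$ to this point and the tangent line of $\gamma_0$ to that of $\gamma$. These elements $g$ form a principal bundle $\widehat P_0$ over $\gamma$ with structure group $U_0\exp\g^1$. For a local section $g$ of $\widehat P_0$ there is a parameter $t$ on $\gamma$ such that
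\begin{equation}\label{frame}
g^{-1}\dot g=x+A(t),\qquad A(t)\in\g^0 .
\end{equation}
Conversely, every function $A$ defines in this way a curve with symbol $\fm$, uniquely up to the action of $G$.

The \emph{non-effectiveness ideal} $\fn$ consists of the elements of $\fu$ that vanish as vector fields on $\gamma_0$. It is the largest $\ad x$-invariant subspace of $\g^0$. An element of $\fu_k$ induces a multiple of $t^{k+1}\partial_t$, so the finite-dimensional algebra $\fu/\fn$ lies in $\langle\partial_t,t\partial_t,t^2\partial_t\rangle$. Hence either $\dim\fu/\fn\le2$ and $\fu^1=\fn^1$, or $\dim\fu/\fn=3$ and $\fu^1=\K y\oplus\fn^1$ for some $y\in\fu_1$.

\subsection{Normalization conditions}
Consider the graded $U$-module
\[
M=\g/\fu .
\]
By the definition of $\fu$, the map $x\colon M^1\to M^0$ is injective. A \emph{normalization condition} is a graded complement $\mathcal N$ to $\fu^0+[x,\g^1]$ in $\g^0$. A \emph{reduced normalization condition} is a graded complement $W$ to $xM^1$ in $M^0$. These are the spaces $\mathcal N$ and $\overline{\mathcal N}$ of \cite{DZ}, with cochains on $\fm$ replaced by their values at $x$. We call them \emph{invariant} if they are $U_+$-invariant.

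\subsection{The case of an arbitrary group}

\begin{defn}\label{candef}
A \emph{canonical principal bundle} for the symbol $\fm$ is a rule assigning to every curve $\gamma$ with this symbol a principal $U_+$-subbundle $P_\gamma\subset\widehat P_0$ such that
\begin{enumerate}
\item $P_{g\gamma}=gP_\gamma$ for $g\in G$;
\item in a frame \eqref{frame}, the fiber of $P_\gamma$ at $t$ is a smooth function of a jet of $A$ at $t$ of some fixed order;
\item the fiber of $P_{\gamma_0}$ at $t$ is $e^{tx}U_+$.
\end{enumerate}
A \emph{canonical Cartan connection} is such a rule together with a $\fu$-valued Cartan connection $\varpi$ on each $P_\gamma$, with $\varpi\equiv\omega\pmod{\g^0}$. It is required to be $G$-equivariant, to depend smoothly on a jet of fixed order, and to equal $\omega$ for the flat curve.
\end{defn}

The requirements on the flat curve follow from the others if $\g$ contains a grading element, since the corresponding dilations are symmetries of $\gamma_0$. In these terms, the known results that we use are as follows.
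\begin{enumerate}
\item[\bf(F1)] An invariant reduced normalization condition gives a canonical principal bundle $P$ (\cite[\S4.4 and the last paragraph of \S5]{DZ}).
\item[\bf(F2)] An invariant normalization condition $\mathcal N$ gives a canonical Cartan connection. Indeed, $\omega|_P$ then takes values in $\fu\oplus\mathcal N$, and $\varpi$ is its $\fu$-component (cf.\ \cite[Theorem 1]{DZ2}).
\end{enumerate}
Now consider two conditions on the symbol.
\begin{enumerate}
\item[\bf(N)] \emph{There is a reduced normalization condition invariant under $U_0$ and $\fn$.}
\item[\bf(S)] \emph{The subalgebra $\fu^0$ has a graded $U_+$-invariant complement in $\g^0$.}
\end{enumerate}
Condition (S) is a system of linear equations for a projection $\g^0\to\fu^0$. Condition (N) is also equivalent to a linear system, see Lemma \ref{Tlem}.

\begin{thm}\label{general}
For any group $G$ and any symbol $\fm$ the following statements hold.
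\begin{enumerate}
\item If a canonical principal bundle exists, then {\rm(N)} holds.
\item A canonical Cartan connection exists if and only if {\rm(N)} and {\rm(S)} hold.
\item If $\dim\fu/\fn\le2$, then the converses of {\rm(F1)} and {\rm(F2)} are true.
\end{enumerate}
\end{thm}

\subsection{The case of a reductive group}
\label{stringsec}
Let $G$ be reductive. The center of $\g$ lies in $\fn_0$ and affects none of the algebraic conditions considered here, so we may assume that $\g$ is semisimple. Let $B$ be its Killing form and $E$ its grading element. As in \cite[\S8.1]{DZ}, choose $h\in\g_0$ and $y\in\g_1$ with
\[
[y,x]=h,\qquad [h,x]=-2x,\qquad [h,y]=2y .
\]
Put $\fs=\langle x,h,y\rangle$ and $z=E-h/2$. The element $z$ commutes with $\fs$, and we call its eigenvalues \emph{charges}.

A \emph{string of type $[a,b]$} is a graded irreducible $\fs$-module occupying the degrees $a,\dots,b$. Its charge is $(a+b)/2$. The algebra $\g$ is a sum of strings, and $B$ pairs the types $[a,b]$ and $[-b,-a]$. Collecting the strings, we get
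\begin{equation}\label{decomp}
\g=\fr^-\oplus\fl\oplus\fr\oplus(\fs\oplus C).
\end{equation}
Here $\fl$ is the sum of the strings of type $[0,0]$, the space $\fr$ is the sum of those with $a\ge0$, $b>0$, and $\fr^-$ is the sum of those with $a<0$, $b\le0$. The remaining strings, with $a<0<b$, are called \emph{crossing}, and $C$ is the orthogonal complement of $\fs$ in their sum. By the description of $\fn$ above, $\fn=\fl\oplus\fr$ and $\fu=\fs\oplus\fn$. We put $\fb=\fr^-\oplus\fl\oplus\fr$.

\begin{thm}\label{reductive}
Let $G$ be reductive.
\begin{enumerate}
\item The following are equivalent: a canonical principal bundle exists; {\rm(N)} holds; an invariant reduced normalization condition exists.
\item The following are equivalent: a canonical Cartan connection exists; {\rm(S)} holds; an invariant normalization condition exists; the symbol satisfies
\begin{enumerate}
\item[\bf(R)] $\fr_0=0$, and $\fb$ has codimension at most $3$ in the subalgebra that it generates.
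\end{enumerate}
\end{enumerate}
\end{thm}

In particular, for curves and reductive groups the first of the two hypotheses of \cite{DMM} quoted in the Introduction implies the second.

\section{Proof of Theorem \ref{general}}
\label{generalsec}

\subsection{Condition (N) as a linear system}
The next lemma is a graded form of the standard description of modules over the Weyl algebra on which one generator is locally nilpotent.

\begin{lem}\label{Tlem}
Condition {\rm(N)} holds if and only if there is a linear map $T\colon M^0\to M^1$ of degree $1$ such that
\begin{equation}\label{Teq}
Tx-xT=\id\ \text{ on }M^1,\qquad T\rho=\rho T\ \ (\rho\in\fn),\qquad Ta=\chi(a)\,aT\ \ (a\in U_0).
\end{equation}
\end{lem}

\begin{proof}
If $W$ is as in (N), then $M^0=\bigoplus_{k\ge0}x^kW^k$. Put $T(x^kw)=kx^{k-1}w$ for $w\in W^k$. The first and third relations are clear. For the second, write $\rho x^kw=\sum_j\binom kj x^{k-j}\rho_jw$, where $\rho_j=(-\ad x)^j\rho\in\fn$ and so $\rho_jw\in W^k$. It remains to use the identity $(k-j)\binom kj=k\binom{k-1}j$.

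Conversely, given $T$, the space $W=\ker T$ is graded and invariant under $U_0$ and $\fn$. For $v\in M^0$ the finite sum $\sum_k\frac{(-1)^k}{k!}x^kT^kv$ lies in $W$ and is congruent to $v$ modulo $xM^1$. If $u\in M^1$ and $xu\in W$, then $0=T^kxu=xT^ku+kT^{k-1}u$ for all $k\ge1$. Descending induction on $k$ gives $u=0$.
\end{proof}

\subsection{Linearization at the flat curve}
\label{linsec}
For $Y=\g^k$ or $M^k$, the subspaces $Y(t)=e^{tx}Y$ of $\g$ or $M$ form a $U$-homogeneous vector bundle over the flat curve. Let $\mathcal F(Y)$ be the sheaf of its sections and $\Omega(Y)$ the sheaf of $1$-forms with values in it. The group $U$ acts on both arguments and values, while $\fn$ acts only on values, by constant matrices. An operator commuting with $U$ is called \emph{invariant}. An example is the ordinary differential $d\colon\mathcal F(M^1)\to\Omega(M^0)$.

\begin{lem}\label{Qnec}
A canonical principal bundle determines an invariant linear differential operator $Q\colon\Omega(M^0)\to\mathcal F(M^1)$ with $Qd=\id$.
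\end{lem}

\begin{proof}
Given $\alpha\in\Omega(\g^0)$, solve $g_\alpha^{-1}dg_\alpha=\alpha$. The frame $g_\alpha(t)e^{tx}$ satisfies \eqref{frame} with $A\,dt=e^{-t\ad x}\alpha$, so the curve $\gamma_\alpha(t)=g_\alpha(t)\gamma_0(t)$ has symbol $\fm$. The fibers
\[
P[\alpha](t)=g_\alpha(t)^{-1}P_{\gamma_\alpha}(t)
\]
form a $U_+$-subbundle of the bundle $\widehat P_0$ of the flat curve. It does not depend on the choice of $g_\alpha$, and the map $\alpha\mapsto P[\alpha]$ is $U$-equivariant. For small $\varepsilon$ we can write
\[
P[\varepsilon\alpha](t)=\exp\bigl(-\varepsilon\xi(t)+O(\varepsilon^2)\bigr)e^{tx}U_+ ,
\]
where $\xi(t)\in\g^1(t)$ is unique modulo $\fu$. Let $Q\alpha$ be the class of $\xi$. By Definition \ref{candef}, $Q$ is an invariant linear differential operator.

If $\alpha$ takes values in $\fu$, then we can take $g_\alpha(t)\in U$, so $\gamma_\alpha$ is a part of the flat curve and $P[\alpha]=P[0]$. Thus $Q$ factors through $\Omega(M^0)$. Now take $g_\alpha=\exp\varepsilon\xi$ with $\xi\in\mathcal F(\g^1)$. Then $\alpha=\varepsilon\,d\xi+O(\varepsilon^2)$, $\gamma_\alpha=\gamma_0$, and $P[\alpha]=\exp(-\varepsilon\xi)P[0]$. Hence $Qd=\id$.
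\end{proof}

We shall use integration by parts in the following form. A linear differential operator with values in a fixed vector space can be written uniquely as $D_0+\partial_t\circ D_1$, where $D_0$ has order zero. We call $D_0$ its \emph{free term}.

\begin{proof}[Necessity of {\rm(N)}]
Since $Q$ commutes with $\exp\fm$, there are constant maps $Q_j\colon M^0\to M^1$ such that
\begin{equation}\label{Qj}
Q(e^{tx}\varphi\,dt)=e^{tx}\sum_jQ_j\varphi^{(j)} .
\end{equation}
The identity $Qd=\id$ means that $Q_0x=\id$ and $Q_jx+Q_{j-1}=0$ on $M^1$ for $j\ge1$. The free term of $Q$ at $t=0$ is
\[
T=\sum_j(-x)^jQ_j\colon M^0\to M ,
\]
so $Tx=\id+xT$ on $M^1$. The other two relations in \eqref{Teq} follow from the uniqueness of the free term, because $\fn$ acts by constant matrices and $a\in U_0$ acts on the parameter by $t\mapsto\chi(a)t$. The degree $1$ component of $T$ satisfies the same relations, and Lemma \ref{Tlem} applies.
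\end{proof}

\begin{proof}[Necessity of {\rm(S)}]
Let $\varpi$ be a canonical Cartan connection. The form $\kappa=\omega-\varpi$ is horizontal and equivariant. Therefore, for a section $p$ of $P_{\gamma_\alpha}$, the $\g$-valued form
\[
K[\alpha]=\Ad(g_\alpha^{-1}p)\,p^*\kappa
\]
depends only on $\alpha$. The formula $K\alpha=\frac{d}{d\varepsilon}K[\varepsilon\alpha]\big|_{\varepsilon=0}$ defines an invariant linear differential operator, which vanishes on $\fu$-valued forms.

Take $p=g_{\varepsilon\alpha}\exp(-\varepsilon\xi+O(\varepsilon^2))e^{tx}$ with $\xi$ representing $Q\alpha$. Then
\[
p^*\omega=x\,dt+\varepsilon e^{-t\ad x}(\alpha-d\xi)+O(\varepsilon^2).
\]
Since $p^*\kappa$ vanishes at $\varepsilon=0$, it follows that $K\alpha\equiv\alpha-dQ\alpha\pmod\fu$.

Write $K=\sigma+d\circ K_1$ with $\sigma$ of order zero. This decomposition is unique and does not involve a parameter, so $\sigma$ is invariant. Its value at $o$ is a $U_+$-equivariant map $\g^0\to\g$ that vanishes on $\fu^0$ and is the identity modulo $\fu$. The degree $0$ component of this map has the same properties, and its image is the complement required in (S).
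\end{proof}

This proves item (1) and the necessity in item (2). If $\dim\fu/\fn\le2$, then $\fu^1\subset\fn$, so the space $W$ in (N) is $U_+$-invariant. Under (S) it lifts to an invariant normalization condition. Together with (F2), this proves item (3) and item (2) in this case. In the rest of the proof we assume that $\fu^1=\K y\oplus\fn^1$.

\subsection{Recovering the full invariance}
Nothing is assumed in (N) about the element $y$. Nevertheless, the operator of Lemma \ref{Qnec} can be recovered from (N). It plays the role that the homotopy operator of \cite{CD} plays in parabolic geometry.

\begin{prop}\label{Qsuf}
If {\rm(N)} holds, then there is an invariant linear differential operator $Q\colon\Omega(M^0)\to\mathcal F(M^1)$ with $Qd=\id$, such that the map $Q_j$ in \eqref{Qj} has degree $j+1$.
\end{prop}

\begin{proof}
Let $J$ be the space of formal scalar $1$-forms at $t=0$. Both $J$ and $\Hom_\fn(M^0,M)$ are $U_+$-modules on which $\fn$ acts trivially. Since $y$ induces a nonzero multiple of $t^2\partial_t$, the form $y^k\cdot dt$ is a nonzero multiple of $t^kdt$. Take $T$ from Lemma \ref{Tlem} and define
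\[
\Theta\colon J\to\Hom_\fn(M^0,M),\qquad \Theta(y^k\cdot dt)=y^k\cdot T .
\]
The map $T_k=\Theta(t^kdt/k!)$ has degree $k+1$, so $\Theta$ depends on a finite jet only. By construction $\Theta$ commutes with $y$ and $\fn$. It commutes with $U_0$ because both $dt$ and $T$ transform by the character $\chi^{-1}$, and $U_0$ rescales $y$ modulo $\fn$. Thus $\Theta$ is $U_+$-equivariant, and it extends to an invariant differential operator on the flat curve:
\[
\Theta(f\,dt)=\sum_kf^{(k)}(t)\,T_k(t),\qquad T_k(t)=e^{tx}T_ke^{-tx}\colon M^0(t)\to M .
\]
Let $Q$ be its formal adjoint,
\[
Q(\varphi\,dt)=\sum_k(-\partial_t)^k\bigl(T_k(t)\varphi\bigr).
\]
This is the only operator for which $\Theta(\nu)\alpha-(Q\alpha)\nu$ is the differential of an $M$-valued bidifferential expression in the scalar form $\nu$ and in $\alpha$. Hence $Q$ is invariant. The map $Q_j$ is a linear combination of the maps $x^{k-j}T_k$, so it has degree $j+1$. In particular, $Q$ takes values in $\mathcal F(M^1)$.

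For $\xi\in\mathcal F(M^1)$ consider the invariant bidifferential expression
\[
Z(\nu,\xi)=\Theta(\nu)\,d\xi-d\bigl(\Theta(\nu)\xi\bigr)-\xi\,\nu .
\]
The first relation in \eqref{Teq} gives $Z(dt,\xi)=0$ for all $\xi$. Applying $y$ repeatedly, we get $Z(t^kdt,\xi)=0$ for all $k$ and $\xi$, so $Z=0$. Therefore $\Theta(\nu)d\xi-\xi\nu$ is a differential, and $Qd\xi=\xi$ by the uniqueness of the formal adjoint.
\end{proof}

\subsection{Differential normalization}
Assume (N) and (S), and let $\fc\cong M^0$ be the complement given by (S). On any principal $U_+$-subbundle $P\subset\widehat P_0$ the form $\omega$ takes values in $\fu\oplus\fc$. Its $\fu$-component $\varpi$ is a Cartan connection, and its $\fc$-component $\kappa$ is horizontal and equivariant. Put
\begin{equation}\label{qdef}
X=\varpi^{-1}(x),\qquad c=\kappa(X),\qquad q=\sum_jQ_j(X^jc)\colon P\to M^1 ,
\end{equation}
with $Q$ as in Proposition \ref{Qsuf}. We call $P$ \emph{normal} if $q=0$, and we claim that each curve has exactly one normal subbundle.

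First, $q$ is $U_+$-equivariant. Indeed, a Cartan connection over a curve is flat, so $(P,\varpi)$ is locally isomorphic to the bundle $U\to U/U_+$ with its Maurer--Cartan form. Under this isomorphism $\kappa$ corresponds to some $\alpha\in\Omega(M^0)$, and $X$ generates the right translations by $e^{tx}$. By \eqref{Qj} and the invariance of $Q$,
\[
q(u)=Q(u^{-1}\cdot\alpha)(o)=u^{-1}\bigl((Q\alpha)(uo)\bigr),\qquad u\in U .
\]
So $P$ is normal as soon as $q$ vanishes along one section.

Fix a frame \eqref{frame}. The subbundles $P$ correspond bijectively to the functions $\xi(t)\in\fc^1$, through the sections $p=g\exp\xi$. Write $p^{-1}\dot p=x+a+c\circ p$ with $a(t)\in\fu^0$, and denote graded components by subscripts. Give the derivatives $\xi_i^{(j)}$ and $A_i^{(j)}$ the positive weights $i+j$ and $i+j+1$. Then $a_i$ and $c_i\circ p$ are polynomials of weight $i+1$ in these variables, and
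\[
c\circ p\equiv A+x\xi+\dot\xi+(\text{nonlinear terms})\pmod\fu .
\]
For $v\in\fu_l$, $l\ge0$, let $\zeta_v=\varpi^{-1}(v)$ be the fundamental vector field. We have $[\zeta_v,X]=\varpi^{-1}[v,x]$, and $c$ is equivariant. By induction on $j$, the function $\zeta_vX^jc_i$ is therefore a linear combination with constant coefficients of the functions $X^{j'}c_{i'}$ with $j'\le j$ and $i'+j'=i+j-l$. Along $p$ we have $X=\dot p-\zeta_a$. A second induction shows that $(X^jc_i)\circ p$ is a polynomial of weight $i+j+1$ with the same linear part as $(c_i\circ p)^{(j)}$. Since $Qd=\id$, we conclude that
\[
q\circ p=\xi+\sum_jQ_jA^{(j)}+(\text{nonlinear terms}),
\]
where the component of degree $i$ has weight $i$.

A nonlinear term of weight $i$ can involve $\xi_l$ only for $l<i$. Hence the equation $q\circ p=0$ determines $\xi_1,\xi_2,\dots$ one after another, uniquely, as polynomials in the derivatives of $A$ that vanish for $A=0$. This proves the claim. Normality is defined in terms of $\omega$ alone, so the normal bundles with their forms $\varpi$ satisfy Definition \ref{candef}. Theorem \ref{general} is proved. \qed

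\begin{rem}
For parametrized curves \cite[\S4.5]{DZ} one has $\chi=1$ and $\fu=\fm\oplus\fn$. Lemma \ref{Tlem} and subsection \ref{linsec} apply without change. So for parametrized curves the converses of (F1) and (F2) hold for every group $G$.
\end{rem}

\section{A Cartan connection without an invariant normalization condition}
\label{examplesec}

\begin{prop}
There are a group $G$ and a symbol $\fm$ that have a canonical Cartan connection but no invariant reduced normalization condition, and hence no invariant normalization condition.
\end{prop}

\begin{proof}
Let $x,h,y$ be a basis of $\sll_2$ as in subsection \ref{stringsec}. Let $S_l$ be the irreducible module with highest vector $v_l$ of weight $l$, so that $yx^2v_l=2(l-1)xv_l$. Put
\[
M=(S_3\oplus S_7)\oplus(S_1\oplus S_5),\qquad \deg v_1=\deg v_3=0,\quad \deg v_5=\deg v_7=2 .
\]
Let $\rho_0\in\End M$ commute with $x$, vanish on $S_1\oplus S_5$, and satisfy
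\[
\rho_0v_7=v_5,\qquad \rho_0v_3=v_1+x^2v_5 .
\]
It is a lowest vector of weight $-2$. So $\rho_0$, $\rho_1=[y,\rho_0]$ and $\rho_2=[y,\rho_1]$ span an $\sll_2$-module $R$ of maps $S_3\oplus S_7\to S_1\oplus S_5$, and $\deg\rho_i=i$. We compute
\begin{equation}\label{rho1}
\rho_1v_3=8xv_5,\qquad \rho_1x^2v_7=(8-12)xv_5=-4xv_5 .
\end{equation}

Let $G=(SL_2\ltimes R)\ltimes M$ act by affine transformations on $M$, and so linearly on $V=M\oplus\K$, where $\K$ has degree $0$. Let $\fm=\K x$. Since $x$ is injective on $M^0$, we have $\fu=\sll_2\ltimes R$, $\fn=R$ and $\g/\fu=M$. The group $U_0$ is generated by the diagonal matrices in $SL_2$ and $\exp\K\rho_0$. Condition (S) holds with $\fc=M^0$. The space
\[
W=\langle\, v_3+2x^2v_7,\ \ v_1+3x^2v_5,\ \ v_7,\ \ v_5\,\rangle
\]
is a reduced normalization condition spanned by weight vectors. The maps $\rho_0$, $\rho_1$ and $\rho_2$ send the first of these vectors to the second, to $0$ and into $\K v_5$, respectively. Also $Rv_7=\K v_5$. So (N) holds, and Theorem \ref{general} gives a canonical Cartan connection.

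Suppose that $\widetilde W$ is an invariant reduced normalization condition. Since $M_1=xM_2$, we have $\widetilde W_1=0$. Hence the plane $\widetilde W_0$ is killed by $y$ and by $\rho_1$. The first property gives $\widetilde W_0=\langle v_1,v_3\rangle$, and then the second contradicts \eqref{rho1}.
\end{proof}

\section{Proof of Theorem \ref{reductive}}
\label{reductivesec}

By Theorem \ref{general}, (F1) and (F2), three implications remain to be proved: (N) implies that there is an invariant reduced normalization condition, (S) implies (R), and (R) implies that there is an invariant normalization condition.

\subsection{Preliminaries}
For $\K=\mathbb R$ we pass to the complexification whenever we verify a dimension count or a vanishing statement. Over $\C$, the line $i\mathbb Rz$ and a compact form of $\fs$ containing $ih$ generate a compact group of automorphisms, so they lie in a compact form of $\g$. The corresponding conjugation $\theta$ preserves $\fs$ and $\fl$ and exchanges $\fr$ with $\fr^-$. Recall that a $\theta$-stable subalgebra is reductive and acts completely reducibly on $\g$.

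By \eqref{decomp}, $\fu^\perp=\fr\oplus C$ and $\fu^\perp\cap\fu=\fr$. So the image $\bar C\cong\fu^\perp/\fr$ of $C$ in $M$ is a $U$-submodule, on which $B$ induces an invariant nondegenerate form. We have $M^1=\bar C^1$ and $xM_1=\bar C_0$. If $\fr_0=0$, then $M^0=\bar C^0$.

For $a\in U_0$, the difference $(\Ad a)h-h$ lies in $\ker(\ad x)\cap[x,\g_1]=\fr_0$. So if $\fr_0=0$, then $U_0$ fixes $h$ and $z$, rescales $y$, and preserves all summands in \eqref{decomp}.

\begin{lem}\label{split}
Let the action of $\fs$ on a module $Y$ be a sum $v=v'+v''$, $v\in\fs$, of two commuting representations. If $\rank x\le\rank x''$, then $Y=\ker y''\oplus xY$. The inequality holds if $Y$ is a sum of modules $S_i\otimes S_j$ with $i\le j$, where $v'$ acts on the first factor and $v''$ on the second.
\end{lem}

\begin{proof}
We have $Y=\sum_k(x-x')^k\ker y''$, and $x'$ commutes with $x$ and preserves $\ker y''$. Hence $Y=\ker y''+xY$. The sum is direct because $\dim\ker y''=\dim Y-\rank x''$. On $S_i\otimes S_j$ with $i\le j$, the kernels of $x$ and $x''$ both have dimension $i+1$.
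\end{proof}

\subsection{Principal bundles: the case $\fr_0=0$}
Let $W$ be as in (N). Then $\bar C=W\oplus x\bar C$, and so $\bar C=W^\perp\oplus\ker x$. Both $W$ and $W^\perp$ are graded and $\fn$-invariant. Let $\eta\in\End\bar C$ vanish on $W$ and be inverse to $x\colon W^\perp\to x\bar C$. It has degree $1$, and $\eta x$ is a projection of the same rank as $x$.

Let $\mathcal B=\End_\fn\bar C$. Since $[x,\mathcal B]\subset\mathcal B$, the space $\mathcal A=\sum_k\mathcal Bx^k$ is an algebra.

\begin{lem}
The operator $\eta$ belongs to $\mathcal A$.
\end{lem}

\begin{proof}
For every function $f(t)\in\bar C$ there is a unique function $\xi=Df$ such that
\[
\xi(t)\in e^{tx}W^\perp,\qquad \dot\xi(t)-f(t)\in e^{tx}W .
\]
Indeed, for $\xi=e^{tx}\psi$ and $f=e^{tx}\varphi$ these conditions read $\psi+\eta\dot\psi=\eta\varphi$, and $\eta$ is nilpotent. This also shows that $D=\sum b_k(t)\partial_t^k$ is a differential operator. The spaces $e^{tx}W$ and $e^{tx}W^\perp$ are $\fn$-invariant, so $D$ commutes with $\fn$, that is, $b_k(t)\in\mathcal B$. Finally, $D(e^{tx}v)=e^{tx}\eta v$ for $v\in\bar C$. At $t=0$ this gives $\eta=\sum b_k(0)x^k$.
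\end{proof}

Let $\Gamma$ be the group of automorphisms of $\g$ preserving $\fs$ and fixing $z$. It is an algebraic group with Lie algebra $\fs\oplus\fl$, hence reductive. It contains $\Ad U_0$ and acts on $\mathcal B$. We use Mostow's theorem \cite{Mos}: in characteristic zero, a completely reducible group of automorphisms of a finite-dimensional associative algebra preserves some semisimple subalgebra complementary to the radical. Let $\mathcal B=\mathcal S\oplus\rad\mathcal B$ be such a decomposition for $\Gamma$.

Each $v\in\fs$ acts on $\mathcal S$ as the commutator with a unique $v''\in[\mathcal S,\mathcal S]$. The map $v\mapsto v''$ is a $\Gamma$-equivariant representation of $\fs$ on $\bar C$. The operators $v'=v-v''$ commute with $\mathcal S$, so they form a second representation, commuting with the first.

The operator $x'$ is nilpotent, normalizes $\rad\mathcal B$ and commutes with $\mathcal S$, and $\mathcal A=\sum_k\mathcal B(x')^k$. Hence $x'$ and $\rad\mathcal B$ generate a nilpotent ideal $\mathcal J$ of $\mathcal A$. Pass to the graded space of the filtration $\{\mathcal J^k\bar C\}$. There $x$ and $x''$ coincide, and the rank of a projection is unchanged because it equals the trace. Thus
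\[
\rank x=\rank\eta x=\rank(\gr\eta\,\gr x'')\le\rank\gr x''\le\rank x'' .
\]
By Lemma \ref{split}, $\ker y''$ is a complement to $x\bar C$. It is invariant under $\fn$ since $y''\in\mathcal B$, under $y=y'+y''$, and under $U_0$ since $U_0$ rescales $y''$. As $E\in\fu_0$, it is graded, and so it lies in $\bar C^1$. It is an invariant reduced normalization condition.

\subsection{Principal bundles: the case $\fr_0\ne0$}
Let $W$ be as in (N). We shall prove that $W_1=M_1$. Then $xM_2=0$, so $M^2=0$ and $W\supset M^1$. This makes $W$ invariant under $\fu^1$, as required.

We work over $\C$. Let $\fk\subset\g_0$ be the preimage of $W_0$. It is $\fu_0$-invariant, and $\g_0=\fk\oplus C_0$. Since $\fk/\fu_0$ has the same charges as $\fr^-_0$, the part of $\fk$ of charge zero is $\C h\oplus\fl$. Let $\ft$ be a Cartan subalgebra of $\C h\oplus\fl$.

\begin{lem}\label{triple}
Every nonzero $\ft$-weight vector $\rho\in\fr_0$ belongs to an $\sll_2$-triple $\rho,H,\tau$, where $\tau\in\fk$ has the opposite weight and $H=[\rho,\tau]\in\ft$. Moreover, $[H,x]=mx$ with $m>0$.
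\end{lem}

\begin{proof}
Since $\rho\perp C_0$, there is $\tau\in\fk$ of the opposite weight with $B(\rho,\tau)\ne0$. Then $[\rho,\tau]\in\fk$ has weight zero, so it lies in $\ft$. It is a nonzero multiple of the vector $B$-dual to the weight of $\rho$. This vector is not isotropic, because $B$ is positive definite on the real form of $\ft$ on which the weights are real. After rescaling $\tau$ we get a triple, and $B(\rho,\tau)=\frac12B(H,H)>0$. If $e>0$ is the charge of $\rho$, then $B(h,H)=B([h,\rho],\tau)=-2eB(\rho,\tau)<0$. So $H\equiv-\frac m2h\pmod\fl$ with $m>0$.
\end{proof}

Fix such a triple, and let $L=\fk^\perp\cap\g_0$. This is a $\fu_0$-invariant complement to $\fr_0$ in $\fr_0\oplus C_0$, so it is isometric to $\bar C_0$ as a $\fu_0$-module. In particular $H$ is skew-symmetric for a nondegenerate form on $L$, and has trace zero there. Thus the line $\bigwedge^{\dim L}L$ in the exterior algebra of $\g_0$ is killed by $\rho$ and $H$, and therefore by $\tau$. So $L$ is $\tau$-invariant, and the whole triple acts on $\bar C_0\cong L$ by skew-symmetric operators.

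The summands in $\bar C_0=\bigoplus_{i\ge1}x^iW_i$ are $\fu_0$-invariant. The projections onto them commute with $\rho$ and $H$, hence with $\tau$. Therefore $\tau$ preserves $x^kM_k=\bigoplus_{i\ge k}x^iW_i$ for each $k\ge1$. This is the degree $0$ part of the strings $[a,b]$ with $b\ge k$. It also preserves the orthogonal complement, which is the degree $0$ part of the strings with $a>-k$. So $\tau$ lowers neither $a$ nor $b$, and cannot lower the charge. Since $\tau$ has negative charge, it acts by zero on $\bar C_0$, and so does $H$.

As $x\colon M_1\to\bar C_0$ is injective, $H$ acts on $C_1$ by the scalar $-m<0$. Hence every $v\in C_1$ equals $[\tilde v,\tau]$ for some $\tilde v\in\g_1$ of $H$-weight $2-m$. In $\g_1=\fr_1\oplus\C y\oplus C_1$ the last two summands have weight $-m$, so $\tilde v\in\fr_1$. Thus $M_1\subset\fn W_0\subset W$. Item (1) of Theorem \ref{reductive} is proved.

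\subsection{Cartan connections: (S) implies (R)}
Let $\fc$ be as in (S). Suppose that $0\ne\rho\in\fr_0$ has charge $e>0$. By the Jacobson--Morozov theorem, $[\rho,[\rho,\tau]]=-2\rho$ for some $\tau\in\g_0$ of charge $-e$. Since $\fu$ has no negative charges and $\fc$ is $z$-invariant, $\tau\in\fc$. Then $\rho\in\fc$, a contradiction. So $\fr_0=0$.

If $[y,\fr]=0$, then $\fb$ is the centralizer of $\fs$, which is a subalgebra. Assume that $[y,\fr]\ne0$. The space $\fc$ is the graph of a degree $0$ map $\phi\colon C^0\to\fu^0$ commuting with $y$ and $z$. From $C_k=y^kC_0$ and $\fu_0=\C h\oplus\fl$ we get $\phi(C_1)\subset\C y$ and $\fc^2=C^2$.

Let $Y\subset C$ be a string whose highest vector $v$ has degree at least $2$. Then $[\fr,v]\subset\fc^2\subset C$, and applying $x$ we get $[\fr,Y]\subset C$. For $w\in Y_1$ we also have $[\fr,w+\phi(w)]\subset\fc^2\subset C$. Hence $[\fr,\phi(w)]\subset\fr\cap C=0$, so $\phi(w)=0$. Since $y$ has charge zero, $\phi|_{C^1}$ can be nonzero only on strings of type $[-1,1]$. It therefore extends to an $\fs$-equivariant map $C\to\fs$. The graph of this map is $C'=\sum_k(\ad x)^k\fc^1$, and it is $\fu$-invariant.

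Consequently $(C')^\perp$ is $\fu$-invariant and contains $\fb$, with quotient isomorphic to $\fs$ as an $\fs$-module. The $\fs$-module $\fb+[\fr,\fr^-]$ lies between $\fb$ and $(C')^\perp$, so it equals one of them. In both cases it is $\fn$-invariant. Being $\theta$-stable, it is also $\fr^-$-invariant. So it contains the subalgebra generated by $\fb$, and (R) follows.

\subsection{Cartan connections: (R) gives an invariant normalization condition}
If $[y,\fr]=0$, then $\fn$ commutes with $\fs$ and preserves $C$, and we take $\mathcal N=C\cap\ker\ad y$. Assume that $[y,\fr]\neq0$.

The subalgebra $\fa$ generated by $\fb$ is $\theta$-stable, hence reductive. It is normalized by $\fs$ and $U_0$. Each $v\in\fs$ acts on $[\fa,\fa]$ as a unique $v'\in[\fa,\fa]$. Since $\fr=[z,\fr]\subset[\fa,\fa]$, the elements $v'$ form a subalgebra $\fs'\cong\fs$. It commutes with $\fl$ and is a string of type $[-1,1]$. By (R), $\fa=\fb\oplus\fs'$. The center of $\fa$ lies in $\fl$, so the elements $v''=v-v'$ commute with $\fa$, and $v\mapsto v''$ is a homomorphism.

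As $B(x,y')=B(x',y')\neq0$, the space $C'=\fa^\perp$ is a complement to $\fs$ in $\fs\oplus C$, and $\g^0=\fu^0\oplus(C')^0$. The space
\[
\mathcal N=C'\cap\ker\ad y''
\]
is invariant under $\fa$, $y''$ and $U_0$, and hence under $U_+$. It remains to check the hypothesis of Lemma \ref{split} for $C'$, which we do over $\C$.

The centralizer of $z$ in $\fa$ is the Levi subalgebra $\fl\oplus\fs'$. Choose a Borel subalgebra of $\fa$ containing $\fr$, $h'$, $y'$ and a Borel subalgebra of $\fl$. Then $y'$ is a root vector for a simple root $\beta$. The element $E'=z+h'/2$ acts on $\fa$ as $E$ does, so the positive roots are nonnegative on $E'$.

Decompose $C'$ into modules $Y\otimes S_j$, where $Y$ is an irreducible $\fa$-module and the elements $v''$ act on $S_j$. If $S_i\subset Y$ is an $\fs'$-submodule of charge $e$, then $C'$ contains a string of charge $e$ and highest weight $|i-j|$. This string is crossing, so
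\begin{equation}\label{gap}
|i-j|\ge2|e|+2 .
\end{equation}
Root strings have at most four elements, so the action of $\fa$ changes $i$ by at most $3$. Since $Y$ is irreducible, \eqref{gap} implies that either all $i\le j-2$ or all $i\ge j+2$. We must exclude the second case.

In that case $i>2|e|$ for all $S_i\subset Y$. So on $Y$ the eigenvalues of $E'$ are negative on $\ker x'$ and positive on $\ker y'$. Let $\lambda$ be the highest weight of $Y$ and $w_0$ the longest element of the Weyl group. The vectors of weights $s_\beta\lambda$ and $s_\beta w_0\lambda$ are killed by $x'$ and $y'$ respectively. Hence
\begin{equation}\label{contra}
(s_\beta\lambda)(E')<0<(s_\beta w_0\lambda)(E').
\end{equation}
Since $[y',\fr]\ne0$, at least two positive roots involve $\beta$. A product of simple reflections other than $s_\beta$ keeps all such roots positive, while $s_\beta w_0$ keeps only one positive root positive. So $s_\beta\le s_\beta w_0$ in the Bruhat order. Therefore $s_\beta\lambda-s_\beta w_0\lambda$ is a nonnegative combination of positive roots, contrary to \eqref{contra}. Theorem \ref{reductive} is proved. \qed

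\section{Classification of symbols for the general linear group}
\label{glsec}

Let $G=GL(V)$. By \cite[\S7.1]{DZ}, $V$ is a direct sum of graded Jordan chains of $x$. A chain $V_I$ has one basis vector in each degree of an integer segment $I$, and the symbol is determined by the list of these segments with multiplicities. We call two chains \emph{linked} if their segments are distinct and can be written as $[a,b]$ and $[a',b']$ with
\[
a\le a'\le b\le b' .
\]
The segments of unlinked chains are equal, or disjoint, or \emph{strictly nested}, meaning that one lies in the other and contains neither of its ends. We call a chain \emph{detached} if its segment is disjoint from that of some other chain.

\begin{thm}\label{gl}
Let $G=GL(V)$.
\begin{enumerate}
\item A canonical principal bundle exists exactly in the following cases:
\begin{enumerate}
\item no two chains are linked;
\item $x$ has rank $1$;
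\item two chains have segments $[d-1,d]$ and $[d,d+1]$, and all the others are one-dimensional, with degrees outside $[d-1,d+1]$.
\end{enumerate}
\item A canonical Cartan connection exists if and only if no two chains are linked and $x$ has rank at most $1$ on the sum of the detached chains.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\fs$ preserving the chains. For $I=[a,b]$ and $J=[a',b']$, the module $\Hom(V_I,V_J)$ is the sum of strings of types
\[
[a'-b+i,\ b'-a-i],\qquad 0\le i\le\min(b-a,\,b'-a'),
\]
see \cite[\S8.2]{DZ}. It follows that $\fr_0\ne0$ if and only if two chains are linked. For strictly nested segments all these strings are crossing. For equal segments all but one are crossing, and that one lies in $\fl$. If $b<a'$, which we write as $I<J$, then they all lie in $\fr$.

\emph{Necessity in {\rm(1)}.} Suppose that (N) holds and that $V_I$ and $V_J$ are linked, with $a\le a'\le b\le b'$. There is $\rho\in\fr_0\cap\Hom(V_I,V_J)$ that is bijective in the degrees of $I\cap J$. Apply Lemma \ref{triple}, with $\ft$ spanned by $h$ and the projections onto the chains. Then $\tau\in\Hom(V_J,V_I)$, and $[H,\rho]=2\rho$ shows that $\tau$ is inverse to $\rho$ in these degrees. So in the degrees of $I\cap J$ the operator $H$ equals $-1$ on $V_I$ and $1$ on $V_J$, and it vanishes on all other basis vectors.

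Since $[H,x]=mx$ with $m\ne0$, the eigenvalues of $H$ on each chain are distinct. Hence $I\cap J$ is a point $d$, $I\subset[d-1,d]$, $J\subset[d,d+1]$, and all other chains are one-dimensional. If $I$ or $J$ is a point, we are in case (b). Otherwise the same argument shows that no third chain is linked with $V_I$ or $V_J$, which is case (c).

\emph{Sufficiency in {\rm(1)}.} In case (b) we have $C=0$, and we take $W=M^0$. In case (c) we have $M^2=0$ and $\fr_0=\K\rho$, and the operator $H=[\rho,\tau]$ described above satisfies $[H,x]=x$, so $H\in\fu_0$. The group $U_0$ is generated by $\exp\K\rho$ and by elements rescaling $\tau$. Therefore $W=\K\tau\oplus M_1$ is invariant.

In case (a), $\fr$ is the sum of the spaces $\Hom(V_J,V_K)$ with $J<K$. Let $W$ be the image in $M$ of the span of the following maps $w\colon V_I\to V_J$, over all pairs of chains:
\[
wy=0\ \text{ if }I\supsetneq J,\qquad yw=0\ \text{ if }I\subsetneq J,\qquad yw=wy\ \text{ if }I=J .
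\]
By Lemma \ref{split}, $W$ is a reduced normalization condition, and it is clearly $U_0$-invariant. Let $\rho\colon V_J\to V_K$ with $J<K$. If $I<K$, then $\rho w\in\fr$. Otherwise, since no chains are linked, $I$ strictly contains both $J$ and $K$, and $\rho wy=0$. In both cases the class of $\rho w$ lies in $W$. The products $w\rho$ are treated symmetrically. Thus (N) holds, and Theorem \ref{reductive} applies.

\emph{Item {\rm(2)}.} We check (R), assuming that no chains are linked. Let $V'$ be the sum of the detached chains. The subalgebra generated by $\fb$ lies in $\fl+\gl(V')$ and contains $\sll(V_J)$ for every detached chain $V_J$. The algebras $\sll(V_J)$ consist of crossing strings. If $\rank x|_{V'}\ge2$, their total dimension is at least $6$, so (R) fails. If $\rank x|_{V'}\le1$, the crossing strings of $\gl(V')$ have total dimension at most $3$, so (R) holds.
\end{proof}

\begin{exm}
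The osculating flags of a nondegenerate curve in $\mathrm{Gr}_2(\mathbb R^5)$ have the linked segments $[-3,-1]$ and $[-2,-1]$. So these curves have no canonical Cartan connection, as asserted in \cite{DZ2}, and not even a canonical principal bundle. The symbol with segments $[-6,-1]$, $[-5,-4]$ and $[-3,-2]$ has a canonical principal bundle but no canonical Cartan connection.
\end{exm}

\end{document}
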